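# A last-passage barrier for the bricklayers' and zero range processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balázs, Rassoul-Agha, Seppäläinen and Sethuraman constructed the totally asymmetric bricklayers' and zero range processes with rates of at most exponential growth, and proved that their product measures are invariant and ergodic. We give a short proof of all their theorems. The main step is a pathwise bound: the wall stays below any Lipschitz majorant of its initial shape plus a last-passage time built from clocks of bounded rate. The proof needs neither strict monotonicity of the rates nor, except for the backward and differential equations, any upper bound on their growth. Under the exponential bound it gives those equations for all times.

## 1. The theorem

Fix $\kappa\in\{0,1\}$ and a nondecreasing function $r:\mathbb Z\to[0,\infty)$ with
$$r(1)>0,\qquad \lim_{z\to\infty}r(z)=\infty,\qquad r(z)\,r(1-z)=\kappa\quad(z\in\mathbb Z).$$
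The case $\kappa=1$ is the *bricklayers' process*, with single-site space $\mathbb S=\mathbb Z$. The case $\kappa=0$ is the *totally asymmetric zero range process*. There $r(z)=0$ for $z\le0$, and $\mathbb S=\{0,1,2,\dots\}$.

A configuration $\omega\in\Omega=\mathbb S^{\mathbb Z}$ lists the increments $\omega_i=h_{i-1}-h_i$ of a wall $h\in\mathbb Z^{\mathbb Z}$. Unless stated otherwise, initial walls have $h_0=0$. Column $i$ grows by one brick at rate
$$c_i=r(\omega_i)+r(-\omega_{i+1})=r(h_{i-1}-h_i)+r(h_{i+1}-h_i).$$
This changes $\omega$ to $\omega^i=\omega-e_i+e_{i+1}$, where $e_i$ is the $i$th unit vector. The formal generator is
$$L\varphi(\omega)=\sum_i c_i(\omega)\,[\varphi(\omega^i)-\varphi(\omega)].$$
Moves that would leave $\Omega$ have rate zero, and such terms are omitted. For a finite interval $\Lambda$, let $h^\Lambda(t)$ be the Markov chain in which only the columns in $\Lambda$ grow.

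The state space will be
$$\widetilde\Omega=\{\omega\in\Omega:\|\omega\|<\infty\},\qquad \|\omega\|=\sup_{n\ge1}\frac1n\sum_{|j|\le n}|\omega_j|.$$
For $\theta\in\mathbb R$, let $\mu_\theta$ be the product measure on $\Omega$ whose marginal, also written $\mu_\theta$, is proportional to $e^{\theta z}/\prod_{y=1}^{|z|}r(y)$. The marginal has finite mean, so $\mu_\theta(\widetilde\Omega)=1$. From the definition,
$$\mu_\theta(z-1)=e^{-\theta}r(z)\mu_\theta(z)\ \ (z\in\mathbb S),\qquad \int r(\omega_0)\,d\mu_\theta=e^\theta,\qquad \int r(-\omega_0)\,d\mu_\theta=\kappa e^{-\theta}.\tag{1}$$

Below, $\varphi$ is a bounded cylinder function, $\mathbf P^\omega$ is the law of the process of part (a) started from $\omega$, and $S(t)f(\omega)=\mathbf E^\omega f(\omega(t))$.

**Theorem.**

**(a)** For every $\omega\in\Omega$, the chains $h^\Lambda$ do not explode, and they can be coupled so that they increase with $\Lambda$. Put $h(t)=\sup_\Lambda h^\Lambda(t)$, and let $\omega(t)$ be its increments when it is finite.

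**(b)** If $\omega\in\widetilde\Omega$ and $K\ge\max(1,\|\omega\|)$ is an integer, then
$$\mathbf E^\omega h_i(t)\le K|i|+18\,r(K+1)\,t.$$
Almost surely, on each bounded set of columns and times, $h^\Lambda=h$ for all large $\Lambda$.

**(c)** For $\omega\in\widetilde\Omega$ and $t\ge0$, we have $\mathbf E^\omega\int_0^t|L\varphi(\omega(s))|\,ds<\infty$ and
$$S(t)\varphi(\omega)=\varphi(\omega)+\int_0^tS(s)L\varphi(\omega)\,ds.$$

**(d)** Suppose a random initial state can be coupled so that $\eta\le\omega\le\xi$ coordinatewise, with $\eta\sim\mu_{\theta_1}$ and $\xi\sim\mu_{\theta_2}$. Then
$$\mathbf E[h_i(t)-h_i(0)]\le t\,(e^{\theta_2}+\kappa e^{-\theta_1}).$$

**(e)** For $\omega\in\widetilde\Omega$, the process $\omega(\cdot)$ is strong Markov with càdlàg paths in $\widetilde\Omega$ (product topology), and $\omega\mapsto\mathbf P^\omega$ is measurable. There is a finite constant $\widehat K_\omega$ such that, $\mathbf P^\omega$-almost surely, for every integer $T\ge0$,
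$$\limsup_{n\to\infty}\ \sup_{t\in[T,T+1]}\frac1n\sum_{|j|\le n}|\omega_j(t)|\le\widehat K_\omega.$$

**(f)** For every $\theta$, the process started from $\mu_\theta$ is stationary and ergodic under time shifts, and $\mu_\theta$ is an extremal invariant measure.

**(g)** Suppose also that $r(z)\le e^{\beta z}$ for some $\beta>0$ and all $z\ge1$. For $\omega\in\widetilde\Omega$, the functions $S(t)L\varphi(\omega)$ and $LS(t)\varphi(\omega)$ are well defined and continuous on $0\le t<\infty$, and
$$\frac d{dt}S(t)\varphi(\omega)=S(t)L\varphi(\omega)=LS(t)\varphi(\omega).$$
In particular, the integrated backward equation holds for all $t$.

## 2. Previous work and what is new

Liggett [6] and Andjel [1] constructed zero range processes with rates of at most linear growth. Sethuraman [9] proved extremality of product measures in that setting.

Balázs, Rassoul-Agha, Seppäläinen and Sethuraman [3] treated the two models above. Parts (a)–(g) contain their Theorems 2.2, 2.4, 2.6, 2.3, 2.5, 2.8 and 2.7, in that order. They assume the exponential bound throughout, assume that $r$ is strictly increasing for ergodicity, and obtain (g) only up to a time depending on $\omega$. Removing such time restrictions is the first open problem in [3, §2.4].

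Andjel, Armendáriz and Jara [2] removed the growth bound for the zero range process. For nearest-neighbour jumps on $\mathbb Z$, they construct a Markov process on $\widetilde\Omega$ and prove invariance of the product measures. They prove the integrated forward equation when the drift is nonzero, and the differential forward equation under an exponential bound. They also treat other jump kernels and higher dimensions, which we do not. Their theorems do not cover the bricklayers' process, ergodicity or the backward equation. I know of no proof of the full set of results of [3] other than the original.

**What is simpler.** The proof in [3] reaches a deterministic initial state through a *conditional coupling* with boundary-driven processes. It then alternates between block-growth estimates and exponential moment estimates, first for the auxiliary process and then for the true one. Invariance rests on the block estimates. Ergodicity rests on the semigroup results, repeated for a coupled pair. Here:

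- Lemma 1 gives non-explosion and all exponential moments of the heights at all times. It uses neither an invariant measure nor an auxiliary particle system.
- Invariance and preservation of $\widetilde\Omega$ then follow from an elementary $\ell^1$ contraction.
- Ergodicity follows from the strong Markov property at jump times, without a coupling.
- A propagation estimate is needed only for the backward equation, and it is deduced from Lemma 1.

**What is stronger.** To my knowledge, three conclusions are new: (b)–(f) for bricklayers' rates of arbitrary growth; ergodicity for all the rates of Section 1 in both models; and the backward equation for all times under the exponential bound.

**Borrowed ideas.** From [3] we keep the Poisson construction, the monotone limit, the comparisons with equilibrium in (d) and (e), and the final use of the Hewitt–Savage law. Proving invariance by comparing with a ring and averaging out the boundary follows an idea in [2]. Counting time-ordered Poisson points goes back to Hammersley [5]. The barrier is related to path descriptions of ballistic deposition [8] and of Lipschitz surfaces [4]. No result of these papers is assumed.

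We use standard properties of Poisson processes, Birkhoff's theorem, and the zero–one laws of Lévy and of Hewitt and Savage. We also use the fact that, for an irreducible recurrent $Q$-matrix, a measure $\pi$ with $\pi Q=0$ is invariant [7, Theorem 3.5.5].

## 3. The barrier

Let $N=(N_i)_{i\in\mathbb Z}$ be independent unit-rate Poisson processes on $(0,\infty)^2$, independent of all initial states. A point $(s,y)\in N_i$ has *time* $s$, *mark* $y$ and *column* $i$. Almost surely no two points have the same time. All processes use these clocks, with the rule
$$h_i(t)=h_i(0)+\#\{(s,y)\in N_i:\ s\le t,\ y\le c_i(h(s-))\}.\tag{2}$$
The chain $h^\Lambda$ obeys (2) for $i\in\Lambda$ and is frozen elsewhere. It is built jump by jump, up to a possible explosion.

Fix an integer $K\ge1$ and put $\lambda=2r(K+1)$. Call a point *slow* if its mark is at most $\lambda$. A column can use a point that is not slow only when a neighbour is more than $K+1$ above it.

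A *path to $(i,t)$* is a sequence of $m\ge0$ slow points with times $s_1<\dots<s_m\le t$, in arbitrary columns $j_1,\dots,j_m$. Its *length* is $\ell=\sum_{k=1}^m|j_k-j_{k+1}|$, where $j_{m+1}=i$. Define
$$X_i(t)=\sup\{m-\ell:\ \text{paths to }(i,t)\}\ \ge0.$$
This depends only on $K$ and the clocks, and its law does not depend on $i$.

For given $j_1,\dots,j_m$, the expected number of paths is $(\lambda t)^m/m!$. Since $\sum_{d\in\mathbb Z}2^{-|d|}=3$,
$$\mathbf E\sum_{\text{paths with }m\text{ points}}2^{-\ell}=\frac{(3\lambda t)^m}{m!}.\tag{3}$$
For $z\ge2$ we have $z^{X_i(t)}\le\sum_{\text{paths}}z^m2^{-\ell}$. Summing (3) over $m$, and then using Jensen's inequality with $z=e$, gives
$$\mathbf E\,z^{X_i(t)}\le e^{3\lambda tz},\qquad \mathbf EX_i(t)\le9\lambda t.\tag{4}$$

From now on we assume that the clocks are locally finite, have distinct times, and make $X_i(t)$ finite for all $K,i,t$. This event has probability one and is preserved by time shifts.

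Three properties are immediate:

- $X_i(t)$ is nondecreasing in $t$.
- $|X_{i+1}(t)-X_i(t)|\le1$, by moving the endpoint of a path.
- If column $i$ has a slow point at time $t$, then $X_i(t)\ge X_i(s)+1$ for all $s<t$, by appending that point to a path.

**Lemma 1 (barrier).** The chain $h^\Lambda$ does not explode. Let $\bar\Lambda$ consist of $\Lambda$ and its two neighbours, and let $g\in\mathbb Z^{\mathbb Z}$ satisfy $|g_{i+1}-g_i|\le K$ for all $i$. If $h(0)\le g$ on $\bar\Lambda$, then
$$h^\Lambda(t)\le g+X(t)\quad\text{on }\bar\Lambda,\text{ for all }t\ge0.$$

*Proof.* We use induction over the jumps. Suppose the bound holds at time $s$, and the next jump occurs at time $t$ in column $i$. Since heights are integers and $X$ is nondecreasing, the only case to check is $h_i^\Lambda(s)=g_i+X_i(s)$. In that case
$$h^\Lambda_{i\pm1}(s)\le g_{i\pm1}+X_{i\pm1}(s)\le h^\Lambda_i(s)+K+1,$$
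so $c_i\le\lambda$. The point causing the jump is therefore slow, and $X_i(t)\ge X_i(s)+1$. Thus the bound holds up to the explosion time. Applied with a large constant $g$, it bounds the number of jumps before any finite time, so there is no explosion. ∎

## 4. Construction: parts (a), (b) and (c)

**Lemma 2 (comparison).** Let one point of $N_i$ act by rule (2) on two walls $h,h'$ with increments $\omega,\omega'$.

(i) If $h\le h'$ before, then $h\le h'$ after.

(ii) The sum $|\omega_i-\omega'_i|+|\omega_{i+1}-\omega'_{i+1}|$ does not increase. If $\omega\le\omega'$ before, then $\omega\le\omega'$ after.

*Proof.* (i) If $h\le h'$ and $h_i=h_i'$, then $c_i(h)\le c_i(h')$.

(ii) Put $d=\omega-\omega'$. It changes only if exactly one wall grows. For the first claim we may assume by symmetry that this wall is $h$. Then $c_i(\omega)>c_i(\omega')$, so $d_i>0$ or $d_{i+1}<0$. The pair $(d_i,d_{i+1})$ becomes $(d_i-1,d_{i+1}+1)$, so one absolute value falls by one and the other rises by at most one. Since $d_i+d_{i+1}$ is always conserved, $d_i^++d_{i+1}^+$ cannot increase either. This gives the second claim. ∎

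**Proof of (a).** Lemma 1 excludes explosion. By Lemma 2(i) and induction over its jumps, $h^\Lambda$ stays below any nondecreasing wall process that starts above it and obeys (2) on $\Lambda$. In particular, $h^\Lambda\le h^{\Lambda'}$ when $\Lambda\subset\Lambda'$. ∎

Write the limit as $h(t)=\Phi_t(h(0),N)$. The map $\Phi$ is measurable, as a countable supremum of measurable maps. It commutes with spatial translations and with adding a constant to all heights.

**Proof of (b).** We have $|h_i(0)|\le K|i|$. Lemma 1 with $g_i=K|i|$ gives, for all $i$, $\Lambda$ and $s\le t$,
$$-K|i|\le h^\Lambda_i(s)\le K|i|+X_i(t),\qquad c_i(h^\Lambda(s))\le2r\big(2K|i|+K+1+X_i(t)\big).\tag{5}$$
The same bounds hold for $h$, and (4) gives the bound on the mean.

By the rate bound, all the functions $h_i^\Lambda$ on $[0,t]$ take their jumps from one finite set of points of $N_i$. So only finitely many different functions occur. They increase with $\Lambda$, and hence equal $h_i$ for all large $\Lambda$. ∎

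It follows that $h$ is càdlàg and obeys (2) in every column. Let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by the initial state and the clocks. The Poisson compensation formula gives, for predictable $H\ge0$,
$$\mathbf E\int_{(0,t]}H_s\,dh_i(s)=\mathbf E\int_0^tH_s\,c_i(\omega(s))\,ds.\tag{6}$$

**Proof of (c).** By (6) with $H=1$ and by (b), $\mathbf E^\omega\int_0^tc_i(\omega(s))\,ds<\infty$. Only finitely many columns affect $\varphi$, so the integrability follows. Also,
$$\varphi(\omega(t))-\varphi(\omega)=\sum_i\int_{(0,t]}\big[\varphi(\omega(s-)^i)-\varphi(\omega(s-))\big]\,dh_i(s).$$
Apply (6) to the positive and negative parts of each integrand. ∎

## 5. Invariance and the state space: parts (d) and (e)

Write $J_i(t)=h_i(t)-h_i(0)$.

**Lemma 3 (invariance).** If $\omega(0)\sim\mu_\theta$, then $\omega(t)\sim\mu_\theta$ for every $t$.

*Proof.* Let $\hat\omega$ be the increment chain on the ring $\{1,\dots,n\}$, where $n\ge3$ and site $n+1$ is site $1$. Start it from $(\omega_1(0),\dots,\omega_n(0))$, whose law we call $\pi$, and drive it by $N_1,\dots,N_n$.

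By (1), the probability flow into a ring configuration $x$ through move $i$, divided by $\pi(x)$, is
$$\frac{r(x_{i+1})}{r(x_i+1)}\big[r(x_i+1)+r(1-x_{i+1})\big]=r(x_{i+1})+r(-x_i).$$
The sum over $i$ is the total exit rate $q(x)$, so $\pi Q=0$. By (1) again, $\pi(x)q(x)$ is a finite measure, and it is invariant for the jump chain. Hence every state is recurrent and the chain does not explode. The fact quoted from [7], applied to each communicating class, gives $\hat\omega(t)\sim\pi$.

Let $\hat J(t)$ count the ring moves caused by $N_n$ up to time $t$. Its mean is $t(e^\theta+\kappa e^{-\theta})$. By Lemma 2(ii), points of $N_1,\dots,N_{n-1}$ do not increase the $\ell^1$ distance between the two systems. Therefore
$$D_n:=\sum_{j=1}^n|\omega_j(t)-\hat\omega_j(t)|\le J_0(t)+J_n(t)+2\hat J(t).$$
Since $J_n(t)$ has the law of the finite variable $J_0(t)$, we get $D_n/n\to0$ in probability.

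Let $\varphi$ take values in $[0,1]$ and depend on $k$ consecutive sites. Of its $n-k+1$ translates supported in $[1,n]$, at most $kD_n$ distinguish $\omega(t)$ from $\hat\omega(t)$. The law of $\omega(t)$ is translation invariant, so averaging over these translates gives
$$\Big|\mathbf E\varphi(\omega(t))-\int\varphi\,d\mu_\theta\Big|\le\mathbf E\min\Big(1,\frac{kD_n}{n-k+1}\Big)\longrightarrow0.\qquad∎$$

**Proof of (d).** All three initial states lie in $\widetilde\Omega$ almost surely. Run them with the same clocks. By Lemma 2(ii) their order is preserved in finite volume, and hence in the limit. Thus
$$c_i(\omega(s))\le r(\xi_i(s))+r(-\eta_{i+1}(s)).$$
Now use (6) with $H=1$, Lemma 3 and (1). ∎

**Proof of (e).** Take $K$ as in (b). With the same clocks, run a second process $\zeta(t)$ started from $\mu_0$, and let $J'_i$ be its brick counts. Put $\rho=\mathbf E|\zeta_0(0)|$. For $t\in[T,T+1]$,
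$$|\zeta_j(t)|\le Y_j:=|\zeta_j(T)|+\sum_{i\in\{j-1,j\}}\big(J_i'(T+1)-J_i'(T)\big).$$
The sequence $(Y_j)$ is a translation-equivariant function of the i.i.d. sequence $(\zeta_j(0),N_j)$, so it is stationary and ergodic. Lemma 3, (6) and (1) give $\mathbf EY_j\le\rho+4$.

By Lemma 2(ii), only bricks in columns $-n-1$ and $n$ can increase $\sum_{|j|\le n}|\omega_j-\zeta_j|$, each by at most one. Hence
$$\sup_{t\in[T,T+1]}\sum_{|j|\le n}|\omega_j(t)|\le\sum_{|j|\le n}\big(Y_j+|\omega_j(0)|+|\zeta_j(0)|\big)+\sum_{i\in\{-n-1,\,n\}}\big(J_i(T+1)+J'_i(T+1)\big).$$
By (5), $J_i(T+1)\le2K|i|+X_i(T+1)$. Each of the sequences $X_i(T+1)$ and $J_i'(T+1)$ is identically distributed and integrable, hence almost surely $o(|i|)$ by Borel–Cantelli. Divide by $n$ and apply Birkhoff's theorem. This proves the required bound with
$$\widehat K_\omega=2(\rho+4)+K+2\rho+4K.$$
In particular, $\|\omega(t)\|$ is almost surely bounded on bounded time intervals. So the path and its left limits lie in $\widetilde\Omega$.

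For the Markov property, let $N^s$ denote the clocks after time $s$, shifted back to time zero. We claim that, simultaneously for all $s,t\ge0$,
$$h(s+t)=\Phi_t(h(s),N^s).\tag{7}$$
Both inequalities come from the comparison in the proof of (a). The path $h(s+\cdot)$ obeys (2) with clocks $N^s$, so it dominates every finite-volume chain started from $h(s)$. This gives "$\ge$". The path $h^\Lambda(s+\cdot)$ is the finite-volume chain started from $h^\Lambda(s)\le h(s)$, so it lies below $\Phi_\cdot(h(s),N^s)$. Taking the supremum over $\Lambda$ gives "$\le$".

For a finite stopping time $\tau$, the clocks $N^\tau$ are independent of $\mathcal F_\tau$ and have the law of $N$. Thus (7) gives the strong Markov property. It passes to the increments because $\Phi$ commutes with adding constants. Measurability of $\omega\mapsto\mathbf P^\omega$ follows from that of $\Phi$. ∎

## 6. Ergodicity: part (f)

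Start from $\mu_\theta$. Stationarity follows from Lemma 3 and the Markov property.

Let $A$ be a path event invariant under all time shifts, and put $\psi(\omega)=\mathbf P^\omega(A)$. By the strong Markov property,
$$\psi(\omega(\tau))=\mathbf P(A\mid\mathcal F_\tau)$$
for every bounded stopping time $\tau$. Lévy's zero–one law gives $\psi(\omega(n))\to\mathbf 1_A$ almost surely. The law of $\psi(\omega(n))$ does not depend on $n$, so $\psi(\omega(0))=\mathbf P(A\mid\mathcal F_0)$ is almost surely $0$ or $1$. Hence $\mathbf 1_A=\psi(\omega(0))$ almost surely, and so
$$\psi(\omega(\tau))=\psi(\omega(0))\quad\text{a.s., for every bounded stopping time }\tau.\tag{8}$$

Apply (8) to the successive jump times of column $i$, truncated at $1$. Then use (6), followed by (8) at deterministic times and stationarity:
$$\begin{aligned}
0&=\mathbf E\int_{(0,1]}\big|\psi(\omega(s-)^i)-\psi(\omega(0))\big|\,dh_i(s)\\
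&=\int_0^1\mathbf E\Big[c_i(\omega(s))\,\big|\psi(\omega(s)^i)-\psi(\omega(0))\big|\Big]\,ds\\
&=\int c_i(\omega)\,|\psi(\omega^i)-\psi(\omega)|\,d\mu_\theta .
\end{aligned}$$
The marginal of $\mu_\theta$ charges every point of $\mathbb S$, and the moves of positive rate link all pairs $(\omega_i,\omega_{i+1})\in\mathbb S^2$ with a given sum. So, for almost every value of the other coordinates, $\psi$ depends on this pair only through its sum.

Thus $\psi$ is almost surely invariant under each adjacent transposition, and hence under every finite permutation. By the Hewitt–Savage law it is almost surely constant. Therefore $\mathbf P(A)\in\{0,1\}$.

For extremality, let $\nu\ll\mu_\theta$ be an invariant probability measure. The time averages of $\varphi(\omega(t))$ converge to $\int\varphi\,d\mu_\theta$ almost surely when the initial law is $\mu_\theta$, and hence also when it is $\nu$. In the latter case their mean is $\int\varphi\,d\nu$. So $\nu=\mu_\theta$. ∎

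## 7. The backward equation: part (g)

We show that one distant brick has superexponentially small influence. The reason is that a disagreement must cross, in order, many columns whose rates stay bounded.

We use the covering step of the Hardy–Littlewood maximal inequality: *a finite family of integer intervals has a disjoint subfamily covering at least half of its union.* To see this, order a minimal subcover from left to right. The odd-numbered intervals are disjoint, and so are the even-numbered ones.

**Lemma 4 (locality).** Fix $\omega\in\widetilde\Omega$ with wall $h$, an integer $k\ge1$, and $t,a>0$. There is $C<\infty$ such that, for all $\Lambda$ and $j$, the $\Lambda$-chains started from $h$ and $h+e_j$ differ somewhere on $[-k,k]\times[0,t]$ with probability at most $Ce^{-a|j|}$.

*Proof.* It suffices to treat large $|j|$. Take $j=n+1$ with $n\ge4k$; the argument for negative $j$ is the mirror image. Define $X$ using an integer $K\ge\max(1,16\|\omega\|)$.

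*Step 1: few columns lie in steep intervals.* Call a finite interval $I$ *steep* if $\sum_{l\in I}|\omega_l|>K|I|$. A steep interval meeting $[1,n]$ has $|I|<n$. Otherwise it would lie in $[-2|I|,2|I|]$, and its sum would be at most $2\|\omega\||I|$. So all such intervals lie in $[-2n,2n]$. By the covering fact, their union has size at most
$$\frac2K\sum_{|l|\le2n}|\omega_l|\le\frac{4n\|\omega\|}K\le\frac n4 .$$

If $i$ lies in no steep interval, both initial walls lie below $g_l=h_i+1+K(|l-i|+1)$. Column $i$ never falls below $h_i$. Lemma 1 therefore gives, in both chains and throughout $[0,t]$,
$$c_i\le2r\big(2K+2+X_i(t)\big).\tag{9}$$

*Step 2: few columns have large $X_i(t)$.* Let $E(i,m)$ be the event that some path to $(i,t)$ has exactly $m$ points and length at most $m$. It depends only on the clocks in $[i-m,i+m]$. By (3) and Markov's inequality, its probability is at most $w_m=(6\lambda t)^m/m!$. Choose an integer $M\ge1$ such that
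$$\sum_{m\ge M}e^{24(a+1)m}w_m\le1 .$$
If $X_i(t)\ge M$, then $E(i,m)$ occurs for some $m\ge M$.

Suppose $X_i(t)\ge M$ for more than $n/4$ columns of $[1,n]$. By the covering fact, there are a set $U\subset[1,n]$ and integers $m_i\ge M$, $i\in U$, such that every $E(i,m_i)$ occurs and the intervals $[i-m_i,i+m_i]$ are disjoint, with total size at least $n/8$. In particular $\sum_{i\in U}m_i\ge n/24$. Events on disjoint intervals are independent. A union bound over $U$ and $(m_i)$ shows that this situation has probability at most
$$e^{-(a+1)n}\Big(1+\sum_{m\ge M}e^{24(a+1)m}w_m\Big)^n\le e^{-an}.$$

*Step 3: a disagreement must cross the remaining columns in order.* A column other than $j$ can differ for the first time only when one of its neighbours already differs. So the columns that have ever differed form an interval containing $j$, which grows one column at a time. If it reaches $[-k,k]$ by time $t$, then columns $n,n-1,\dots,k$ jump in this order during $[0,t]$, each in one of the two chains.

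Outside the event of Step 2, at least $q=\lceil n/4\rceil$ of these columns lie in no steep interval and have $X_i(t)<M$. By (9), their jumps use marks at most $R=2r(2K+2+M)$. The probability that some $q$ columns of $[1,n]$ carry points with marks at most $R$, at times in $[0,t]$ increasing from right to left, is at most $\binom nq(Rt)^q/q!$.

The total probability is therefore at most
$$e^{-an}+2^n\frac{(Rt)^q}{q!}.$$
Since $R$ does not depend on $n$ or $\Lambda$, this is $O(e^{-an})$ uniformly in $\Lambda$. ∎

**Proof of (g).** Take $K$ as in (b). By (5), (4) and the exponential bound on $r$, the variable $\sup_{s\le t}c_i(\omega(s))$ is integrable for all $i$ and $t$. Almost surely there is no jump at a given time. By dominated convergence, $S(t)L\varphi(\omega)$ is finite and continuous in $t$. By (c), it is the derivative of $S(t)\varphi(\omega)$.

Let $S^\Lambda$ be the semigroup of the finite-volume chain. Its backward equation, obtained by conditioning on the first jump, is
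$$S^\Lambda(t)\varphi(\omega)=\varphi(\omega)+\int_0^t\sum_{j\in\Lambda}c_j(\omega)\big[S^\Lambda(s)\varphi(\omega^j)-S^\Lambda(s)\varphi(\omega)\big]\,ds.$$
We have $c_j(\omega)\le2e^{\beta K(|j|+1)}$. Apply Lemma 4 with $a=\beta K+1$ and with $k$ so large that $\varphi$ depends only on the columns in $[-k,k]$. The $j$th summand is then at most $C'e^{-|j|}$ in absolute value, uniformly in $\Lambda$ and $s\le t$.

By (b), each summand converges as $\Lambda\uparrow\mathbb Z$. Dominated convergence gives
$$S(t)\varphi(\omega)=\varphi(\omega)+\int_0^tLS(s)\varphi(\omega)\,ds,$$
and the series defining $LS(s)\varphi(\omega)$ converges absolutely and uniformly on $[0,t]$. Its terms are continuous in $s$ by (c), so its sum is continuous. Differentiating in $t$ completes the proof of the theorem. ∎

## References

1. E. D. Andjel, Invariant measures for the zero range process, *Ann. Probab.* 10 (1982), 525–547.
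2. E. Andjel, I. Armendáriz and M. Jara, Zero-range processes with rapidly growing rates, *Electron. J. Probab.* 26 (2021); arXiv:2004.12410.
3. M. Balázs, F. Rassoul-Agha, T. Seppäläinen and S. Sethuraman, Existence of the zero range process and a deposition model with superlinear growth rates, *Ann. Probab.* 35 (2007), 1201–1249; arXiv:math/0511287.
4. N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd and M. Scheutzow, Lipschitz percolation, *Electron. Commun. Probab.* 15 (2010), 14–21.
5. J. M. Hammersley, A few seedlings of research, *Proc. Sixth Berkeley Symp. Math. Statist. Probab.*, vol. 1 (1972), 345–394.
6. T. M. Liggett, An infinite particle system with zero range interactions, *Ann. Probab.* 1 (1973), 240–253.
7. J. R. Norris, *Markov Chains*, Cambridge University Press, 1997.
8. T. Seppäläinen, Strong law of large numbers for the interface in ballistic deposition, *Ann. Inst. H. Poincaré Probab. Statist.* 36 (2000), 691–736.
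9. S. Sethuraman, On extremal measures for conservative particle systems, *Ann. Inst. H. Poincaré Probab. Statist.* 37 (2001), 139–154.
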